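\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Smith}{\mathit{Smith}}
\newcommand{\Surv}{\mathit{Surv}}
\newcommand{\Margin}{\mathit{Margin}}
\newcommand{\SV}{\mathit{SplitVeto}}
\newcommand{\cost}{\mathit{cost}}

\begin{document}

\title{Split Veto: A Monotonic Condorcet Method Independent of Clones with Optimal Metric Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

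\begin{abstract}
We show that optimal metric distortion is compatible with the main criteria cited in favor of Ranked Pairs and Beat Path. Those two methods have unbounded distortion. We introduce a method, Split Veto, that has the optimal distortion of $3$ and satisfies the \textit{Smith criterion}, \textit{monotonicity}, and \textit{independence of clones}, as well as anonymity, neutrality, Pareto, and reversal symmetry. Its ties are asymptotically rare and can be broken by two new voters. Like Holliday and Pacuit's Split Cycle, the method discards some majority preference in every majority cycle. It decides which one by means of an equilibrium in which support moves down the ballots and opposition moves up. A variant that gives up anonymity is resolute and runs in polynomial time.
\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

A voting method has \textit{metric distortion} at most $D$ if, whenever voters and candidates lie in a metric space and voters rank nearer candidates higher, the total distance from the voters to any winner is at most $D$ times their total distance to the best candidate. No deterministic method has distortion below $3$ \citep{ABP2015}, and $3$ can be attained \citep{GHS2020}. An older way to evaluate a method is to ask which criteria it satisfies. The case for Ranked Pairs \citep{Tideman1987} and Beat Path \citep{Schulze2011} is of this kind. They respect majorities, they do not punish a candidate for gaining support, they resist vote splitting among clones, and they seldom produce ties.

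Can one method do well by both standards? \citet{ABP2015} conjectured that Ranked Pairs has distortion $3$, which would have answered the question. The conjecture is false \citep{GKM2017}. Indeed, with $m$ candidates, Ranked Pairs and Beat Path have distortion $\Theta(\sqrt m)$ \citep{Kempe2020}. This left open whether the fault lies with these two methods or with the criteria they satisfy. In this paper, we show that the criteria cost nothing in distortion.

\begin{theorem}\label{Main}
There is a voting method on linear profiles, Split Veto, that has metric distortion $3$ and satisfies all of the following:
\begin{itemize}
\item anonymity, neutrality, homogeneity, and reversal symmetry;
\item Pareto and the Smith criterion, and hence the Condorcet winner and loser criteria;
\item independence of clones;
\item monotonicity (non-negative responsiveness);
\item two-voter resolvability and asymptotic resolvability.
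\end{itemize}
\end{theorem}

Split Veto bears a resemblance to Split Cycle \citep{HP2023}. In each majority cycle, Split Cycle discards the head-to-head wins of least margin, and it treats the remaining wins as defeats. Since every cycle is cut, someone is undefeated. This scheme is well suited to distortion, because a candidate $a$ can cost more than three times as much as $b$ only if $b$ wins against $a$ head-to-head. It is therefore enough to find in each cycle one win that is harmless to discard. Margins do not identify such a win. We identify one by balancing the voters' support against their opposition, and our main task is to do this monotonically.

\subsection{The Problem of Combining Distortion with Majority Rule}\label{Problem}

Condorcet methods usually depend only on the head-to-head margins. Among such methods, Copeland and the Uncovered Set have distortion $5$ \citep{ABEPS2018}. The bound has been lowered to $2+\sqrt5$ by \citet{MW2019}, to $3.9312$ by \citet{CRTW2025}, and to $1+2\sqrt2$ by \citet{LW2026}. It cannot be lowered to $3$, since every deterministic method that sees only the head-to-head tallies has distortion at least $3.1128$ \citep{CRTW2025}.

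The methods that attain $3$ look at whole ballots. They include Plurality Matching \citep{GHS2020} and Plurality Veto \citep{KK2022}. The work closest to ours is that of \citet{KK2023}, who sought a method with distortion $3$ and good axiomatic properties. Their \textit{Simultaneous Plurality Veto} (SPV) adapts a procedure of \citet{IK2021}. Each candidate begins with a score equal to their number of first-place votes. From time $0$ to time $1$, each voter reduces at unit rate the score of the remaining candidate she likes least, and a candidate who is opposed while at score zero is removed. SPV is anonymous, neutral, monotonic, resolvable, and reversal symmetric. But it can reject a Condorcet winner.\footnote{\citet{Rossi2026} also studies veto methods in the metric setting. We have not been able to consult the full text of that preprint.}

\begin{example}\label{ExCondorcet}
In the following election, $c$ wins against $a$ by $6$ to $5$ and against $b$ by $8$ to $3$.
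\begin{center}
\begin{tabular}{ccc}
$5$&$3$&$3$\\\hline
$a$&$b$&$c$\\
$c$&$c$&$a$\\
$b$&$a$&$b$
\end{tabular}
\end{center}
SPV removes $b$ at time $3/8$ and $c$ at time $39/40$, so it elects $a$.

One can patch any method by electing the Condorcet winner when there is one, and this does not raise its distortion \citep{GHS2020}. But the patched version of SPV is not independent of clones. Replace $c$ by three clones, ordered $c_1c_2c_3$, $c_2c_3c_1$, and $c_3c_1c_2$ in the three columns. There is then no Condorcet winner, and $a$ wins again.
\end{example}

A more promising patch deletes everyone outside the \textit{Smith set}, the smallest nonempty set whose members all win against all non-members, and then runs SPV. This patch loses monotonicity.

\begin{example}\label{ExSmith}
Consider the election on the left.
\begin{center}
\begin{tabular}{ccccc}
$4$&$3$&$1$&$1$&$4$\\\hline
$d$&$a$&$a$&$b$&$c$\\
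$b$&$b$&$b$&$c$&$a$\\
$c$&$d$&$c$&$a$&$b$\\
$a$&$c$&$d$&$d$&$d$
\end{tabular}\hspace{1in}
\begin{tabular}{ccccc}
$4$&$2$&$2$&$1$&$4$\\\hline
$d$&$a$&$a$&$b$&$c$\\
$b$&$b$&$b$&$c$&$a$\\
$c$&$d$&$c$&$a$&$b$\\
$a$&$c$&$d$&$d$&$d$
\end{tabular}
\end{center}
Its Smith set contains all four candidates. SPV removes $d$, $b$, and $a$ at times $2/3$, $11/12$, and $25/27$, so $c$ wins. On the right, one voter has moved $c$ above $d$. Now $d$ loses to everyone, and the Smith set is $\{a,b,c\}$. Deleting $d$ gives four first-place votes to $b$. SPV then removes $a$ at time $4/5$ and $c$ at time $8/9$. By gaining support, $c$ has lost the election to $b$.
\end{example}

To our knowledge, no earlier method with distortion $3$ has been shown to satisfy the Smith criterion, monotonicity, and a form of resolvability, even leaving clones aside. Figure~\ref{Table} compares Split Veto with its nearest predecessors. Its last two rows show where our result is weaker than what is known for Beat Path: we use two voters to break a tie, and we have a polynomial-time algorithm only for a fixed number of candidates or for a non-anonymous variant.

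\begin{figure}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c}
& Split Veto & Split Cycle & Beat Path & SPV\\\hline
Metric distortion (\ref{Distortion}) & $3$ & $\Omega(\sqrt m)$ & $\Theta(\sqrt m)$ & $3$\\
Anonymity and neutrality (\ref{Symmetry}) & $\checkmark$&$\checkmark$&$\checkmark$&$\checkmark$\\
Reversal symmetry (\ref{Symmetry}) & $\checkmark$&$\checkmark$&$\checkmark$&$\checkmark$\\
Condorcet winner and Smith (\ref{Dominance}) & $\checkmark$&$\checkmark$&$\checkmark$&$-$\\
Independence of clones (\ref{Clones}) & $\checkmark$&$\checkmark$&$\checkmark$& not examined\\
Monotonicity (\ref{Monotonicity}) & $\checkmark$&$\checkmark$&$\checkmark$&$\checkmark$\\
Voters sufficient to break a tie (\ref{Resoluteness}) & $2$ & no bound & $1$ & $1$\\
Polynomial time & for fixed $m$ &$\checkmark$&$\checkmark$&$\checkmark$
\end{tabular}
\end{center}
\caption{Split Veto and three earlier methods. For the last three columns, see \citealt{HP2023}, \citealt{Holliday2026}, \citealt{Schulze2011}, \citealt{Kempe2020}, and \citealt{KK2023}. Split Cycle inherits the distortion lower bound of Beat Path, all of whose winners it selects.}\label{Table}
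\end{figure}

\subsection{Organization}

Section~\ref{Prelim} fixes notation. Section~\ref{Method} motivates and defines Split Veto. Section~\ref{Distortion} bounds its distortion, and Section~\ref{Criteria} verifies the remaining criteria of Theorem~\ref{Main}. Section~\ref{Conclusion} lists some open questions. Appendix~\ref{Serial} treats the resolute variant.

\section{Preliminaries}\label{Prelim}

\begin{definition}
A \textit{profile} $\bP$ consists of a finite nonempty set $V$ of voters, a finite nonempty set $X$ of candidates, and a linear order $\succ_i$ of $X$ for each $i\in V$. A \textit{voting method} $F$ assigns to each profile a nonempty set $F(\bP)\subseteq X$ of winners.
\end{definition}

We put $n=|V|$ and $m=|X|$, and we write $a\succeq_i b$ if $a\succ_i b$ or $a=b$. The profile $\bP_{-c}$ results from deleting $c$ from all ballots. For a real number $y$, let $y^+=\max(y,0)$. A maximum over the empty set is $0$.

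\begin{definition}
Let $\Margin_\bP(a,b)=|\{i: a\succ_i b\}|-|\{i: b\succ_i a\}|$. For distinct $a$ and $b$, write $a\to b$ if this margin is positive and $a\leadsto b$ if it is non-negative. The \textit{Smith set} $\Smith(\bP)$ is the smallest nonempty $S\subseteq X$ such that $a\to b$ for all $a\in S$ and $b\in X\setminus S$ \citep{Smith1973}.
\end{definition}

\begin{lemma}[\citealt{Schwartz1986}, Corollary 6.2.2]\label{Reach}
A candidate is in $\Smith(\bP)$ if and only if there is a $\leadsto$-path from that candidate to each other candidate.
\end{lemma}

\begin{definition}
A \textit{cycle set} is the set of candidates on some cycle $x_1\leadsto x_2\leadsto\dots\leadsto x_k\leadsto x_1$, where $k\geq2$ and candidates may be repeated.
\end{definition}

No $\leadsto$-path enters the Smith set from outside. So by Lemma~\ref{Reach}, the Smith set is either a singleton or a cycle set.

\section{Split Veto}\label{Method}

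\subsection{Three Main Ideas}

\paragraph{1. One safe cut in each cycle is enough.} Our defeat relation satisfies two principles of \citet{HP2023}: only a head-to-head win can be a defeat, and a win can be set aside only on account of a cycle containing both candidates. In each cycle set $E$ we will find \textit{survivors}, whose cost is provably at most three times that of any member of $E$. The cycle is cut by setting aside the survivors' losses within $E$.

\paragraph{2. Candidates outside a cycle stay on the ballots.} In Example~\ref{ExSmith}, the harm came from deleting $d$, which handed all of $d$'s votes to a rival of $c$. We instead make the candidates outside $E$ \textit{ineligible} to survive. They continue to receive support and opposition.

\paragraph{3. An ineligible candidate passes on only a surplus.} A candidate with too little support passes the excess opposition up the ballots, as in SPV. Symmetrically, an ineligible candidate with more than enough support passes the excess support down the ballots. A loser has no excess support, so making a loser ineligible changes nothing.

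\subsection{Support, Opposition, and Equilibrium}

Fix a profile $\bP$ and a number $t\in(0,1)$. Each voter has one unit of support and $t$ units of opposition. Thus a little support will be left over, and we will see who holds it as $t$ approaches $1$.

\begin{definition}\label{StateDef}
A \textit{state} is a vector $h\in[-1,1]^X$. Given $h$, let $\sigma_c=\min(1,1-h_c)$ and $\tau_c=\min(1,1+h_c)$. The \textit{support} and \textit{opposition} that voter $i$ gives to $c$ are
\[
s_i(c,h)=\Big(\sigma_c-\max_{d\succ_i c}\sigma_d\Big)^+\qquad\text{and}\qquad
o_i(c,h)=t\Big(\tau_c-\max_{c\succ_i d}\tau_d\Big)^+ .
\]
The \textit{balance} of $c$ is $B_t(c,h)=\sum_{i\in V}\big(s_i(c,h)-o_i(c,h)\big)$.
\end{definition}

Picture a voter's support as the interval $[0,1]$ traveling down her ballot, with each candidate $c$ keeping whatever remains of $[0,\sigma_c]$. This is how surpluses move in Warren's \citeyearpar{Warren1994} version of the Single Transferable Vote. Her opposition travels up the ballot in the same way. A candidate with $h_c>0$ may let support pass, one with $h_c<0$ may let opposition pass, and one with $h_c=0$ stops both. We order states coordinatewise.

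\begin{lemma}\label{Basic}
For all states $h,h'$, voters $i$, and candidates $a,b,c$:
\begin{enumerate}
\item\label{B1} $B_t(c,\cdot)$ is continuous, and if $h\le h'$ and $h_c=h'_c$, then $B_t(c,h)\le B_t(c,h')$.
\item\label{B2} If $h_c=-1$, then $B_t(c,h)\ge0$. If $h_c=1$, then $B_t(c,h)\le0$.
\item\label{B3} If $h_b\le0$, then $\sum_c s_i(c,h)=1$, and $s_i(c,h)>0$ only if $c\succeq_i b$.
\item\label{B4} We have $\sum_c o_i(c,h)\le t$. If $h_a\ge0$, then equality holds, and $o_i(c,h)>0$ only if $a\succeq_i c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Continuity is clear. Increasing $h_d$ weakly decreases $\sigma_d$ and weakly increases $\tau_d$. For $d\ne c$, this weakly increases $s_i(c,h)$ and weakly decreases $o_i(c,h)$, which gives part~\ref{B1}. Part~\ref{B2} holds because $\tau_c=0$ in the first case and $\sigma_c=0$ in the second. Since $s_i(c,h)=\max_{d\succeq_i c}\sigma_d-\max_{d\succ_i c}\sigma_d$, the support of voter $i$ telescopes to $\max_d\sigma_d$. If $h_b\le0$, then $\sigma_b=1$, and part~\ref{B3} follows. Part~\ref{B4} is symmetric.
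\end{proof}

\begin{definition}
Let $E\subseteq X$ be a nonempty set of \textit{eligible} candidates. A state $h$ is \textit{feasible for $E$} if $h_c\le0$ for all $c\in E$ and $B_t(c,h)\ge0$ for all $c\in X$. It is an \textit{equilibrium for $E$} if, in addition, $B_t(c,h)>0$ only when $c\in E$ and $h_c=0$.
\end{definition}

There may be many equilibria, but they agree on the balances. The argument is of the kind used to prove lattice and invariance theorems for stable matchings (see, e.g., \citealt{AG2003}).

\begin{lemma}\label{Exist}
There is a greatest feasible state $u^t$ for $E$, and it is an equilibrium. All equilibria for $E$ have the same balances, and these sum to $(1-t)n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Basic}.\ref{B2}, the constant state $-1$ is feasible. The coordinatewise maximum of two feasible states is feasible by Lemma~\ref{Basic}.\ref{B1}, since it lies above both and agrees at each coordinate with one of them. The feasible states form a compact set, so one of them maximizes $\sum_c h_c$. That state $u^t$ is then the greatest.

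Suppose $B_t(c,u^t)>0$. Then $u^t_c<1$ by Lemma~\ref{Basic}.\ref{B2}. Unless $c\in E$ and $u^t_c=0$, Lemma~\ref{Basic}.\ref{B1} lets us increase $u^t_c$ slightly and remain feasible, which is impossible. So $u^t$ is an equilibrium.

Let $h$ be any equilibrium. As $E\neq\varnothing$, parts \ref{B3} and \ref{B4} of Lemma~\ref{Basic} show that its balances sum to at least $(1-t)n>0$. Hence some balance is positive, so some coordinate of $h$ is $0$, so the sum is exactly $(1-t)n$. Next, $B_t(c,h)\le B_t(c,u^t)$ for every $c$. This is trivial if $B_t(c,h)=0$. Otherwise $c\in E$ and $0=h_c\le u^t_c\le0$, so Lemma~\ref{Basic}.\ref{B1} applies. The two sides have the same sum over $c$, so they are equal for every $c$.
\end{proof}

We call the equilibrium balance of $c$ its \textit{surplus} and denote it by $r_t(c,E)$.

\begin{lemma}\label{InT}
If $t<t'<1$, then $u^{t'}\le u^t$ and $r_{t'}(c,E)\le r_t(c,E)$ for all $c$.
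\end{lemma}
\begin{proof}
Since $B_{t'}\le B_t$, the state $u^{t'}$ is feasible at $t$, so $u^{t'}\le u^t$. If $r_{t'}(c,E)>0$, then both states are $0$ at $c$, and $B_{t'}(c,u^{t'})\le B_t(c,u^{t'})\le B_t(c,u^t)$.
\end{proof}

\subsection{Defining Split Veto}

\begin{definition}
The set of \textit{survivors} of $E$ in $\bP$ is
\[\Surv_\bP(E)=\{c\in E: r_t(c,E)>0\text{ for all }t\in(0,1)\}.\]
\end{definition}

By Lemmas \ref{Exist} and \ref{InT}, the set of candidates with positive surplus is nonempty and can only shrink as $t$ grows. So it equals $\Surv_\bP(E)$ for all $t$ sufficiently near $1$, and $\Surv_\bP(E)\neq\varnothing$.

\begin{definition}
Candidate $b$ \textit{defeats} $a$ if $b\to a$ and there is no cycle set $E$ containing $a$ and $b$ with $a\in\Surv_\bP(E)$. The Split Veto winners are
\[\SV(\bP)=\Surv_\bP(\Smith(\bP)).\]
\end{definition}

\begin{lemma}\label{Undefeated}
The defeat relation has no cycles, and every Split Veto winner is undefeated.
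\end{lemma}
\begin{proof}
The members of a cycle of defeats would form a cycle set, and a survivor of that set would not be defeated by its predecessor. If $a\in\SV(\bP)$ and $b\to a$, then $b\in\Smith(\bP)$. So the Smith set is a cycle set containing $a$ and $b$, and $a$ survives in it.
\end{proof}

The next lemma makes our third idea precise.

\begin{lemma}\label{Shrink}
Let $\varnothing\ne E'\subseteq E$.
\begin{enumerate}
\item\label{S1} $\Surv_\bP(E)\cap E'\subseteq\Surv_\bP(E')$.
\item\label{S2} If $\Surv_\bP(E)\subseteq E'$, then $\Surv_\bP(E')=\Surv_\bP(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u^t$ and $v^t$ be the greatest feasible states for $E$ and $E'$. Since $u^t$ is feasible for $E'$, we have $u^t\le v^t$. If $c\in E'$ survives in $E$, then $u^t_c=v^t_c=0$, so $B_t(c,v^t)\ge B_t(c,u^t)>0$. This proves part~\ref{S1}. In part~\ref{S2}, for $t$ near $1$, all candidates with positive balance at $u^t$ lie in $E'$. So $u^t$ is also an equilibrium for $E'$, and Lemma~\ref{Exist} applies.
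\end{proof}

\begin{example}
In Example~\ref{ExCondorcet}, the Smith set is $\{c\}$. For $t>3/8$, an equilibrium is given by $h_c=0$, $t\tau_b=3/8$, and $5\sigma_a=6t-9/8$. Here $b$ passes opposition up, the ineligible $a$ passes support down, and $c$ holds the entire surplus of $11(1-t)$.

In the right-hand election of Example~\ref{ExSmith}, take $t>55/63$ and set $h_c=0$, $t\tau_d=4/7$, $t\tau_b=23/28$, and $t\tau_a=55/63$. The opposition to $d$, $b$, and $a$ is then $4$, $1$, and $4$, which equals their support. So this is an equilibrium, and $c$ is the unique winner. Candidate $d$ is ineligible but has nothing to pass to $b$.
\end{example}

\begin{remark}\label{Compute}
Take $t$ and the numbers $\sigma_c$ and $t\tau_c$ as variables. The equilibrium conditions become linear once we fix the weak ordering of the $h_c$ and $0$, together with the set of candidates who have positive balance. A candidate survives just in case one of the systems that give it positive balance has solutions with $t$ arbitrarily near $1$. The number of systems depends only on $m$. So for fixed $m$, linear programming computes the winners in time polynomial in $n$.
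\end{remark}

\section{Metric Distortion}\label{Distortion}

\begin{definition}
A pseudometric $\delta$ on $V\cup X$ is \textit{consistent} with $\bP$ if $a\succ_i b$ implies $\delta(i,a)\le\delta(i,b)$. For $1\le k\le n$, let $\cost_k(a)$ be the sum of the $k$ largest distances $\delta(i,a)$ with $i\in V$. The \textit{distortion} of $F$ is the least $D$ such that $\cost_n(a)\le D\cdot\cost_n(b)$ for all profiles $\bP$, consistent $\delta$, winners $a\in F(\bP)$, and candidates $b$.
\end{definition}

We prove the bound for all $k$ at once, so it also covers the \textit{fairness ratio} of \citet{GKM2017}. The arguments in this section follow the matching technique of \citet{MW2019}, \citet{Kempe2020}, and \citet{GHS2020}. Our contribution is the equilibrium that supplies the matching. Fix $\bP$, a consistent $\delta$, and $k$.

\begin{lemma}\label{Matrix}
Let $0<t\le1$, and let $M$ be a non-negative $V\times V$ matrix whose row and column sums are at most $1$. If
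\begin{equation}\label{MatrixEq}
t\big(\delta(i,a)-\delta(i,b)\big)\le 2\sum_{j}M_{ij}\,\delta(j,b)\quad\text{for all }i\in V,
\end{equation}
then $\cost_k(a)\le(1+2/t)\cost_k(b)$.
\end{lemma}
\begin{proof}
Sum (\ref{MatrixEq}) over the $k$ voters farthest from $a$. The left side is at least $t(\cost_k(a)-\cost_k(b))$. The right side is $2\sum_j w_j\delta(j,b)$ for weights $w_j\in[0,1]$ with sum at most $k$, so it is at most $2\cost_k(b)$.
\end{proof}

\begin{lemma}\label{Safe}
We have $\cost_k(a)\le3\cost_k(b)$ in each of the following cases:
\begin{enumerate}
\item\label{Safe1} $\Margin_\bP(a,b)\ge0$;
\item\label{Safe2} $a\in\Surv_\bP(E)$ and $b\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case~\ref{Safe1}, match each voter $i$ with $b\succ_i a$ to a different voter $j$ with $a\succ_j b$. Then $\delta(i,a)-\delta(i,b)\le\delta(a,b)\le2\delta(j,b)$. For all other voters, $\delta(i,a)-\delta(i,b)\le0$. Apply Lemma~\ref{Matrix} with $t=1$ and the matrix of this matching.

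In case~\ref{Safe2}, take an equilibrium $h$ for $E$ at any $t<1$, so that $h_a=0$ and $h_b\le0$. Let $S(c)=\sum_j s_j(c,h)$. By feasibility, $\sum_i o_i(c,h)\le S(c)$. Define
\[M_{ij}=\sum_{c\,:\,S(c)>0}\frac{o_i(c,h)\,s_j(c,h)}{S(c)}.\]
By parts \ref{B3} and \ref{B4} of Lemma~\ref{Basic}, each row sums to $t$ and each column sums to at most $1$. By the same parts, if $M_{ij}>0$, then there is a $c$ with $a\succeq_i c$ and $c\succeq_j b$, whence
\[\delta(i,a)\le\delta(i,c)\le\delta(i,b)+\delta(j,b)+\delta(j,c)\le\delta(i,b)+2\delta(j,b).\]
Multiplying by $M_{ij}$ and summing over $j$ gives (\ref{MatrixEq}). Apply Lemma~\ref{Matrix} and let $t$ tend to $1$.
\end{proof}

\begin{theorem}\label{DistThm}
If $a$ is undefeated, then $\cost_k(a)\le3\cost_k(b)$ for every $b$ and $k$. In particular, Split Veto has distortion $3$.
\end{theorem}
\begin{proof}
Since $b$ does not defeat $a$, one of the two cases of Lemma~\ref{Safe} holds. Winners are undefeated by Lemma~\ref{Undefeated}. The matching lower bound holds for every voting method \citep{ABP2015}.
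\end{proof}

\section{Other Criteria}\label{Criteria}

Except for two-voter resolvability, the criteria below are those of \citealt{HP2023}, restricted to linear profiles.

\subsection{Symmetry Criteria}\label{Symmetry}

\begin{definition}
A method $F$ is \textit{anonymous} if renaming voters leaves the winners unchanged, \textit{neutral} if renaming candidates renames the winners accordingly, and \textit{homogeneous} if duplicating every ballot leaves the winners unchanged. It satisfies \textit{reversal symmetry} if, whenever $m>1$ and $F(\bP)=\{x\}$, we have $x\notin F(\bP^r)$, where $\bP^r$ reverses every ballot of $\bP$.
\end{definition}

\begin{proposition}
Split Veto satisfies anonymity, neutrality, homogeneity, and reversal symmetry.
\end{proposition}
\begin{proof}
The definitions make no use of names. Duplicating the ballots doubles all margins and balances, which preserves the Smith set and the equilibria.

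Suppose $m>1$, $\SV(\bP)=\{x\}$, and $x\in\SV(\bP^r)$. If $\Smith(\bP)\ne X$, then $\Smith(\bP^r)\subseteq X\setminus\Smith(\bP)$, which is impossible since $x$ is in both Smith sets. So $\Smith(\bP)=X$, and $\Smith(\bP^r)=X$ by Lemma~\ref{Reach}. Let $p$ voters rank $x$ first and $q$ voters rank $x$ last in $\bP$. When everyone is eligible, all support stays with first choices, so $0<r_t(x,X)\le p-tq$ for all $t$. Hence $p\ge q$. The same argument in $\bP^r$ gives $q\ge p$. Since $x$ is the only survivor in $\bP$, for $t$ near $1$ we have $(1-t)n=r_t(x,X)\le(1-t)p$. Thus $p=q=n$, contradicting $m>1$.
\end{proof}

\subsection{Dominance Criteria}\label{Dominance}

\begin{definition}
A method $F$ satisfies the \textit{Smith criterion} if $F(\bP)\subseteq\Smith(\bP)$ for all $\bP$. It satisfies \textit{Pareto} if $a\notin F(\bP)$ whenever there is a $b$ whom all voters rank above $a$.
\end{definition}

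The Smith criterion implies the \textit{Condorcet winner criterion}, that a candidate who wins against all others is the unique winner. It also implies the \textit{Condorcet loser criterion}, that when $m>1$, a candidate who loses to all others does not win.

\begin{proposition}\label{Pareto}
Split Veto satisfies the Smith criterion and Pareto.
\end{proposition}
\begin{proof}
The Smith criterion holds by definition. Suppose $a\in\Smith(\bP)$ and all voters rank $b$ above $a$. Then $b\in\Smith(\bP)$, so $h_b\le0$ in any equilibrium. By Lemma~\ref{Basic}.\ref{B3}, $a$ receives no support, so $a$ does not survive.
\end{proof}

\subsection{Independence of Clones}\label{Clones}

\begin{definition}[\citealt{Tideman1987}]
A set $C\subsetneq X$ with $|C|\ge2$ is a \textit{set of clones} if its members are consecutive on every ballot. A method $F$ is \textit{independent of clones} if for every such $C$ and $c\in C$, the sets $F(\bP)$ and $F(\bP_{-c})$ contain the same candidates outside $C$, and one of them meets $C$ just in case the other does.
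\end{definition}

\begin{theorem}\label{CloneThm}
Split Veto is independent of clones.
\end{theorem}
\begin{proof}
Choose $z\in C\setminus\{c\}$, and obtain $\bQ$ from $\bP$ by deleting all members of $C$ except $z$. Let $\pi$ send the members of $C$ to $z$ and fix the other candidates. We show that
\begin{equation}\label{Collapse}
\SV(\bQ)=\pi[\SV(\bP)].
\end{equation}
This suffices, since (\ref{Collapse}) then also holds with $\bP_{-c}$ in place of $\bP$ (trivially so if $|C|=2$).

First, $\Smith(\bQ)=\pi[\Smith(\bP)]$. We use Lemma~\ref{Reach}. A $\leadsto$-path in $\bP$ projects to one in $\bQ$ once consecutive repetitions are removed, which gives the inclusion from right to left. Conversely, a path in $\bQ$ remains a path in $\bP$ when $z$ is replaced by any member of $C$. So each member of $\Smith(\bQ)$ other than $z$ is in $\Smith(\bP)$. If $z\in\Smith(\bQ)$, take a member of the Smith set of the restriction of $\bP$ to $C$. It reaches the other clones within $C$, and it reaches the remaining candidates along the paths from $z$. So it is in $\Smith(\bP)$.

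Second, $\Surv_\bQ(\pi[E])=\pi[\Surv_\bP(E)]$ for every nonempty $E$. Let $h$ be an equilibrium for $E$ in $\bP$. Define a state $\bar h$ for $\bQ$ that agrees with $h$ outside $C$, where $\bar h_z$ is the point of the interval $[\min_{d\in C}h_d,\max_{d\in C}h_d]$ nearest to $0$. Then
\[\bar\sigma_z=\max_{d\in C}\sigma_d\qquad\text{and}\qquad\bar\tau_z=\max_{d\in C}\tau_d.\]
On each ballot, a candidate outside $C$ is above all of $C$ or below all of $C$, so its balance is unchanged. By telescoping along the consecutive clones, the balance of $z$ at $\bar h$ is the sum of the balances of the clones at $h$. If $z\in\pi[E]$, then some clone $d$ has $h_d\le0$, so $\bar h_z\le0$. If $z$ has positive balance, then some clone $d$ has $d\in E$ and $h_d=0$, so $z\in\pi[E]$ and $\bar h_z=0$. Hence $\bar h$ is an equilibrium for $\pi[E]$. Taking $t$ near $1$ proves the second claim, and (\ref{Collapse}) follows.
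\end{proof}

\subsection{Monotonicity Criteria}\label{Monotonicity}

\begin{definition}
A profile $\bP'$ is a \textit{lift of $x$} from $\bP$ if it results from moving $x$ up on some ballots, leaving the order of the other candidates unchanged. A method $F$ is \textit{monotonic} if $x\in F(\bP)$ implies $x\in F(\bP')$ for every such $\bP'$.
\end{definition}

A lift can change both the Smith set and the balances. We treat the two effects separately.

\begin{lemma}\label{SmithMono}
Let $x\in\Smith(\bP)$. Suppose $\bP'$ has the same candidates as $\bP$, the same margins between candidates other than $x$, and $\Margin_{\bP'}(x,c)\ge\Margin_\bP(x,c)$ for all $c$. Then $x\in\Smith(\bP')\subseteq\Smith(\bP)$.
\end{lemma}
\begin{proof}
Members of $\Smith(\bP)$ still win against all non-members in $\bP'$, which gives the inclusion. A shortest $\leadsto$-path from $x$ to another candidate has no edge into $x$, so it persists in $\bP'$. Apply Lemma~\ref{Reach}.
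\end{proof}

Below, a prime marks a quantity computed in $\bP'$. Say that a change from $\bP$ to $\bP'$ \textit{favors $x$} if the candidates are the same, $n'\ge n$, and
\[B'_t(c,h)\le B_t(c,h)\quad\text{for all $t$, all $c\ne x$, and all states $h$ with $h_x=0$.}\]
A lift of $x$ favors $x$. For on each ballot, the set of candidates above a given $c\ne x$ can only grow, and the set below $c$ can only shrink.

\begin{lemma}\label{Favor}
Suppose the change from $\bP$ to $\bP'$ favors $x$, and $x\in\Surv_\bP(E)$. Let $u^t$ and $v^t$ be the greatest feasible states for $E$ in $\bP$ and $\bP'$, respectively. Then $v^t\le u^t$ for all $t$, and
\[x\in\Surv_{\bP'}(E)\subseteq\Surv_\bP(E).\]
\end{lemma}
\begin{proof}
Since $x$ survives in $\bP$, we have $u^t_x=0$. Obtain $w$ from $v^t$ by raising coordinate $x$ to $0$. For $c\ne x$, the hypothesis and Lemma~\ref{Basic}.\ref{B1} give
\begin{equation}\label{FavorEq}
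B_t(c,w)\ge B'_t(c,w)\ge B'_t(c,v^t)\ge0.
\end{equation}
Consider the coordinatewise maximum of $u^t$ and $w$. It agrees with $u^t$ at $x$, and it agrees with $u^t$ or $w$ at each other coordinate. By (\ref{FavorEq}) and Lemma~\ref{Basic}.\ref{B1}, it is feasible for $E$ in $\bP$. Hence $v^t\le w\le u^t$.

If $c\ne x$ and $r'_t(c,E)>0$, then $c\in E$ and $w_c=u^t_c=0$. So by (\ref{FavorEq}),
\[r'_t(c,E)\le B_t(c,w)\le B_t(c,u^t)=r_t(c,E).\]
Thus no candidate other than $x$ gains surplus. Since the total surplus does not fall, $r'_t(x,E)\ge r_t(x,E)>0$.
\end{proof}

\begin{theorem}\label{MonoThm}
Split Veto is monotonic. Moreover, a unique winner who is lifted remains the unique winner.
\end{theorem}
\begin{proof}
Let $x\in\SV(\bP)$, let $\bP'$ be a lift of $x$, and put $S=\Smith(\bP)$ and $S'=\Smith(\bP')$. By Lemma~\ref{Favor}, $x\in\Surv_{\bP'}(S)\subseteq\SV(\bP)$. By Lemma~\ref{SmithMono}, $x\in S'\subseteq S$. So $x\in\Surv_{\bP'}(S')$ by Lemma~\ref{Shrink}.\ref{S1}. If $\SV(\bP)=\{x\}$, then $\Surv_{\bP'}(S)=\{x\}$, so $\Surv_{\bP'}(S')=\{x\}$ by Lemma~\ref{Shrink}.\ref{S2}.
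\end{proof}

\subsection{Resoluteness Criteria}\label{Resoluteness}

The preceding results would mean little for a method that often declared ties. The first criterion below is the two-voter case of a criterion in \citealt{Holliday2026}, whose one-voter case is due to \citet{Tideman1987}.

\begin{definition}
A method $F$ satisfies \textit{two-voter resolvability} if any $x\in F(\bP)$ can be made the unique winner by adding at most two voters. It satisfies \textit{asymptotic resolvability} if, for each fixed set of candidates, the proportion of $n$-voter profiles with more than one winner tends to $0$ as $n$ grows.
\end{definition}

Both criteria will follow from one lemma.

\begin{lemma}\label{Strict}
Let $x\in\Surv_\bP(E)$. Obtain $\bP'$ either by adding ballots that rank $x$ first or by moving $x$ from last to first on some ballots. Let $a\ne x$, and suppose that on some added or altered ballot $j$ of $\bP'$, candidate $a$ and all candidates below $a$ belong to $E$. Then $a\notin\Surv_{\bP'}(E)$.
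\end{lemma}
\begin{proof}
When $h_x=0$, a ballot with $x$ first supports no one else, and a ballot with $x$ last opposes no one else. So for such $h$ and all $c\neq x$,
\begin{equation}\label{StrictEq}
B'_t(c,h)\le B_t(c,h)-o'_j(c,h).
\end{equation}
In particular, the change favors $x$. In the notation of Lemma~\ref{Favor}, we have $v^t\le u^t$ and $v^t_x=0$. By Lemma~\ref{InT}, $v^t$ decreases to a limit $g$ as $t$ increases to $1$.

Suppose $a$ survives in $\bP'$, so $g_a=0$. Let $c$ be the lowest candidate on ballot $j$ with $g_c\ge0$. Then $a\succeq_j c$, so $c\in E\setminus\{x\}$. From $0\le g_c\le v^t_c\le u^t_c\le0$ we get $v^t_c=u^t_c=0$. Now feasibility, (\ref{StrictEq}), and Lemma~\ref{Basic}.\ref{B1} yield
\[o'_j(c,v^t)\le B_t(c,v^t)\le B_t(c,u^t)\le(1-t)n.\]
As $t$ tends to $1$, the right side tends to $0$. The left side tends to $1-\max_{c\succ_j d}(1+g_d)$, which is positive by the choice of $c$. This is a contradiction.
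\end{proof}

\begin{proposition}
Split Veto satisfies two-voter resolvability.
\end{proposition}
\begin{proof}
Let $x\in\SV(\bP)$ and $S=\Smith(\bP)$. Add one ballot that ranks $x$ first, then $X\setminus S$, and then $S\setminus\{x\}$. Add another that ranks $x$ first and the other candidates in the opposite order. In the resulting profile $\bP'$, Lemma~\ref{Strict} applied to the first ballot gives $\Surv_{\bP'}(S)=\{x\}$. Lemma~\ref{SmithMono} gives $x\in\Smith(\bP')\subseteq S$. So $\SV(\bP')=\{x\}$ by Lemma~\ref{Shrink}.\ref{S2}.
\end{proof}

\begin{proposition}
Split Veto satisfies asymptotic resolvability. For fixed $m$, the proportion of profiles with a tie is $O(n^{-1/2})$.
\end{proposition}
\begin{proof}
Draw the ballots independently and uniformly. Fix $E\subseteq X$ and distinct $x,a\in E$. By the union bound, it suffices to show that $x$ and $a$ both survive in $E$ with probability $O(n^{-1/2})$.

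Let $L$ be a ranking with $x$ last and $a$ next to last, and let $L'$ result from moving $x$ to the top. Condition on the set $J$ of voters whose ballot is $L$ or $L'$, and on all other ballots. By anonymity, the survivors now depend only on the number $K$ of voters with $L'$, which is binomial with parameters $|J|$ and $1/2$. By Lemma~\ref{Strict}, if $x$ survives at some value of $K$, then $a$ survives at no larger value. So there is at most one value at which both survive, and any one value has probability $O((|J|+1)^{-1/2})$. Finally, $|J|$ is binomial with parameters $n$ and $2/m!$, so $|J|\ge n/m!$ except with probability $O(1/n)$.
\end{proof}

This completes the proof of Theorem~\ref{Main}.

\begin{remark}
Split Cycle satisfies \textit{positive involvement}, which says that a new voter who ranks a winner first does not make that candidate lose. It also satisfies \textit{negative involvement}, which says that a new voter who ranks a loser last does not make that candidate win. Neither criterion can be added to Theorem~\ref{Main}, whatever the distortion. \citet{Holliday2026} proves that each is inconsistent with the conjunction of the Condorcet winner and loser criteria and resolvability by any fixed number of voters.
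\end{remark}

\section{Conclusion}\label{Conclusion}

The unbounded distortion of Ranked Pairs and Beat Path is not the price of respecting majorities, monotonicity, or independence of clones. Split Veto meets these criteria with rare ties and the least possible distortion. Like Split Cycle, it cuts every majority cycle, and it takes from Plurality Veto the plan of matching opposition with support. The two fit together once ineligible candidates stay on the ballots and pass on only their surplus.

Three questions remain. First, can Split Veto be computed in polynomial time when the number of candidates is part of the input? Second, does Theorem~\ref{Main} hold with single-voter resolvability? Third, can one also require that deleting candidates outside the Smith set never changes the winners? Beat Path and Split Cycle have this property, while our proof of monotonicity depends on keeping such candidates.

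\appendix

\section{A Resolute Variant}\label{Serial}

No anonymous and neutral method always selects a single winner. If we give up anonymity, as Plurality Veto does, then our construction yields a resolute method and a fast algorithm.

Number the voters $1,\dots,n$, and let $f_i(y)=\min\big(1,(ny-i+1)^+\big)$. In Definition~\ref{StateDef}, drop $t$ and instead set
\[
s_i(c,h)=\Big(f_i(\sigma_c)-\max_{d\succ_i c}f_i(\sigma_d)\Big)^+,\qquad
o_i(c,h)=\Big(f_i(\tau_c)-\max_{c\succ_i d}f_i(\tau_d)\Big)^+\ \text{ for } i<n,
\]
with $o_n(c,h)=0$. Each $f_i$ is continuous and nondecreasing, with $f_i(0)=0$ and $f_i(1)=1$. So Lemma~\ref{Basic} holds as before, except that the opposition total $t$ becomes $1$ for $i<n$ and $0$ for $i=n$. Lemma~\ref{Exist} follows with total surplus $1$. Define the survivors of $E$ to be the candidates with positive surplus. The proofs of Lemma~\ref{Shrink} and, for lifts, Lemma~\ref{Favor} then apply with the references to $t$ omitted.

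\begin{lemma}
Each nonempty $E$ has exactly one survivor $w(E)$, which can be found in polynomial time.
\end{lemma}
\begin{proof}
Start with $h_c=0$ for $c\in E$ and $h_c=1$ for $c\notin E$. While some candidate $c$ has negative balance, lower $h_c$ by $1/n$. By Lemma~\ref{Basic}.\ref{B2}, no coordinate goes below $-1$, so there are at most $2mn$ steps.

All coordinates remain multiples of $1/n$, so all balances are integers. A step at $c$ changes exactly one of the numbers $f_i(\sigma_c)$ and $f_i(\tau_c)$, and it changes that number by $1$. So the balance of $c$ rises by at most $1$ and remains non-positive. By Lemma~\ref{Basic}.\ref{B1}, no other balance rises. Candidates outside $E$ begin with non-positive balance. Hence a candidate with positive balance is always a member of $E$ that has never been lowered, and the final state is an equilibrium. Its balances are non-negative integers with sum $1$.
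\end{proof}

\begin{theorem}
The method that elects $w(\Smith(\bP))$ is resolute, neutral, monotonic, independent of clones, and computable in polynomial time. It satisfies Pareto and the Smith criterion, and it has distortion $3$.
\end{theorem}
\begin{proof}
For distortion, take an equilibrium for $E$ and give voter $n$ one unit of opposition to $w(E)$. Every voter's opposition now totals $1$ and falls on candidates she ranks weakly below $w(E)$, and every balance is zero. So the proof of Lemma~\ref{Safe}.\ref{Safe2} applies with $t=1$. This covers rivals in the Smith set, and Lemma~\ref{Safe}.\ref{Safe1} covers the others.

The proofs of Proposition~\ref{Pareto} and Theorem~\ref{MonoThm} are unchanged. So is the proof of Theorem~\ref{CloneThm}, because each $f_i$ commutes with maxima. Neutrality is clear, and the Smith set is computable in polynomial time by Lemma~\ref{Reach}.
\end{proof}

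\begin{remark}
List the candidates as $w(X)$, $w(X\setminus\{w(X)\})$, and so on. By Lemma~\ref{Shrink}, $w(E)$ is the first member of $E$ on this list. Taking $E$ to be a pair shows that each candidate costs at most three times as much as any later one, and that lifting $x$ never lets another candidate overtake $x$. The first property also holds for the ranking obtained by repeatedly applying Plurality Veto and deleting the winner, which \citet{KAM2026} study. The second is what we gain by leaving the earlier winners on the ballots.
\end{remark}

\end{document}
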